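\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Supercranks for every modulus and every number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A supercrank modulo $m$ splits the partitions of $n$ into $d$ parts into $m$ equal classes whenever $m$ divides their number $p(n,d)$. Breuer, Eichhorn, and Kronholm found one for $d=3$ and primes $m\equiv-1\pmod 6$. For each $d$, we construct a single piecewise linear statistic, with explicit cycles, that is a supercrank modulo every $m$. For $d=3$ it has two pieces. It witnesses the congruences modulo primes $m\equiv1\pmod 6$ that were left open, and for these one piece is never enough. We then ask when a linear supercrank exists. For odd $d\ge3$, this happens exactly when $d=3$ and $m$ is $4$, $6$, $9$, or a prime not congruent to $1$ modulo $3$. For almost all $d$, it happens for at most finitely many $m$. For $d=6$, however, Dyson's rank is a supercrank modulo a positive proportion of all primes.
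\end{abstract}

\section{Introduction}

The study of partition congruences begins with Ramanujan's discovery \cite{Ram} that
\[
p(5n+4)\equiv0\pmod5,\qquad p(7n+5)\equiv0\pmod7,\qquad p(11n+6)\equiv0\pmod{11}.
\]
Dyson \cite{Dyson} wanted to see this divisibility in the partitions themselves. He proposed that the rank, the largest part minus the number of parts, sorts them into equal classes in the first two cases, and that some ``crank'' does so in the third. Atkin and Swinnerton-Dyer \cite{AS} confirmed the first proposal, and Andrews and Garvan \cite{AG} the second. Garvan, Kim, and Stanton \cite{GKS} later found cranks whose classes are matched by explicit cycles.

For $p(n,d)$, the number of partitions of $n$ into exactly $d$ parts, one can ask for more. Breuer, Eichhorn, and Kronholm \cite{BEK} call a statistic a \emph{supercrank} if it accounts for every $n$ at which the count is divisible by $m$. They proved that $c_{LS}$, the largest part minus the smallest part, is a supercrank for $p(n,3)$ modulo each prime $m\equiv-1\pmod6$. They also report supercranks modulo $2$ and $3$ from a manuscript of Eichhorn and Kronholm, which we have not seen. For a prime $m\equiv1\pmod6$, two of the eleven progressions on which $m\mid p(n,3)$ were left without a witness.

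Later work has treated particular families of progressions. Eichhorn, Kronholm, and Larsen \cite{EKL} gave cranks, linear in the multiplicities of the parts, for Kronholm's congruences on intervals of consecutive progressions \cite{Kron}. Eichhorn, Engle, and Kronholm \cite{EEK} gave cranks for coefficients of Gaussian polynomials.

In this paper, we remove the restrictions on both the modulus and the number of parts. The method of \cite{BEK} cuts the set of partitions into a bounded number of pieces and reassembles them into a rectangle with a side divisible by $m$. We allow several rectangular blocks and read them one after another. No side then has to be divisible by $m$, and one statistic serves all moduli (Theorem~\ref{main}). The existence of a dissection into such blocks is a special case of a theorem of Cluckers and Halupczok on Presburger sets \cite{CH}. We give a direct construction, since we want explicit cranks and cycles.

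It is then natural to ask whether the cutting can be avoided, as it is by $c_{LS}$. We answer this completely for odd $d$ (Theorem~\ref{odd}), and up to finitely many moduli for almost all $d$ (Theorem~\ref{large}). These answers are mostly negative, but six parts are an exception: there $c_{LS}$ is again a supercrank for infinitely many primes, and so is the rank (Theorem~\ref{six}).

Section 2 collects the arithmetic of $p(n,d)$, and Section 3 states our results. Sections 4 and 5 prove the main theorem. Section 6 develops necessary conditions for linear supercranks, which we apply in Sections 7 and 8. Section 9 treats six parts, and Section 10 describes what remains open.

\section{The Arithmetic of $p(n,d)$}

\subsection{Quasipolynomials}

Let $P(n,d)$ be the set of integer vectors $\lambda$ with $\lambda_1\ge\dots\ge\lambda_d\ge1$ and $|\lambda|=\sum\lambda_i=n$. Put
\[
D=\tbinom{d+1}{2},\qquad L=\operatorname{lcm}(1,\dots,d),\qquad a(N)=p(N+d,d).
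\]
Set $\nu_j=\lambda_j-\lambda_{j+1}$ for $j<d$, and $\nu_d=\lambda_d-1$. This identifies $P(n,d)$ with the set of nonnegative integer solutions of $\sum j\nu_j=n-d$. Hence $\sum a(N)q^N=\prod_{j\le d}(1-q^j)^{-1}$.

We use the following standard facts \cite[Chapter 4]{Stanley}. For $N\equiv r\pmod L$ we have $a(N)=Q_r(N)$, where $Q_r\in\Q[X]$ has degree $d-1$ and leading coefficient $1/(d!\,(d-1)!)$. These \emph{constituents} extend $a$ to $\Z$. The extension obeys the recurrence of order $D$ given by the denominator, and
\begin{equation}\label{zeros}
a(0)=1,\qquad a(-1)=a(-2)=\dots=a(1-D)=0 .
\end{equation}
The extreme coefficients of the recurrence are $\pm1$, so $a$ is integer valued and purely periodic modulo every $m$. For $d=3$, write $n=6h+r$ with $-2\le r\le3$. Then
\begin{equation}\label{p3}
p(n,3)=h(3h+r)\quad(r\ne3),\qquad p(6h+3,3)=3h^2+3h+1 .
\end{equation}

\subsection{Sylvester waves}

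The contribution to $a(N)$ of the poles at the primitive $k$th roots of unity is Sylvester's wave $W_k(N)$; see \cite{OS}. It is a quasipolynomial of period $k$ with rational coefficients. If $\ell$ is an odd prime with $d/2<\ell\le d$, then
\begin{equation}\label{wave}
W_\ell(N)=\frac1\ell\sum_{\xi^\ell=1,\ \xi\ne1}\xi^{-N}\prod_{j\le d,\ j\ne\ell}\frac1{1-\xi^j}.
\end{equation}
In this case the quasipolynomial $a-W_\ell$ has period $L/\ell$, which is prime to $\ell$.

\section{Cranks, Supercranks, and Statement of the Main Theorems}

\begin{definition}
Let $m\ge2$. An integer valued statistic $c$ is a \emph{crank} modulo $m$ for $P(n,d)$ if it takes every residue modulo $m$ equally often on $P(n,d)$. It is a \emph{supercrank} modulo $m$ if it is a crank for every $n$ with $m\mid p(n,d)$.
\end{definition}

The position of $\lambda$ in any list of $P(n,d)$ meets this definition, so the form of the statistic is what matters. Position in lexicographic order, for instance, has degree $d-1$ on $P(n,d)$. The Ehrhart cranks of \cite{BEK} are affine on each of six pieces of $P(n,3)$, with coefficients that may depend on the progression containing $n$. We ask for the same kind of structure.

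\begin{definition}
A \emph{cell} is a set of integer vectors defined by finitely many linear inequalities and congruences with integer coefficients. A map is \emph{piecewise affine} if its domain splits into finitely many cells, on each of which it is affine over $\Q$. A statistic is \emph{piecewise linear} if the set of all partitions with $d$ parts splits into finitely many cells, on each of which it has the form
\[
\alpha_0(n)+\alpha_1(n)\lambda_1+\dots+\alpha_d(n)\lambda_d,\qquad \alpha_i\in\Q[n].
\]
It is \emph{linear} if it equals $a_1\lambda_1+\dots+a_d\lambda_d$ for fixed integers $a_i$, which may depend on $m$.
\end{definition}

\begin{theorem}\label{main}
For every $d\ge2$ there is an explicit piecewise linear statistic $c_d$ that maps each $P(n,d)$ bijectively onto $\{0,\dots,p(n,d)-1\}$. In particular, $c_d$ is a supercrank modulo every $m$. Cycles are given by the permutation that increases $c_d$ by $1$ modulo $p(n,d)$, and this permutation is piecewise affine.

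For $d=3$, put $h=\lfloor (n+2)/6\rfloor$ and $s(\lambda)=(n-3h)(\lambda_3-h-1)+\lambda_2-\lambda_3$. Then one may take
\[
c_3(\lambda)=\begin{cases}s(\lambda)&\text{if }\lambda_3>h,\\ -1-s(\lambda)&\text{if }\lambda_3\le h.\end{cases}
\]
\end{theorem}

Proposition~\ref{onepiece} shows that the two pieces of $c_3$ cannot be reduced to one. Our other theorems concern linear statistics.

\begin{theorem}\label{odd}
Let $d\ge3$ be odd. A linear supercrank for $p(n,d)$ modulo $m$ exists if and only if $d=3$ and either $m$ is a prime with $m\not\equiv1\pmod3$ or $m\in\{4,6,9\}$. In these cases one may take $c_{LS}$ if $3\nmid m$, $\lambda_1+3\lambda_3$ if $m\in\{3,6\}$, and $\lambda_1-2\lambda_3$ if $m=9$.
\end{theorem}

\begin{theorem}\label{large}
If the interval $(d/2,\,d/2+\sqrt d/4\,]$ contains three primes, then $p(n,d)$ has a linear supercrank modulo at most finitely many $m$. This hypothesis holds for all $d$ outside a set of density zero.
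\end{theorem}

\begin{theorem}\label{six}
There is a set $\mathcal S$ of primes, of positive density, with the following property. If all prime factors of $m$ lie in $\mathcal S$, then
\[
m\mid p(n,6)\iff n\equiv-14,-13,\dots,5\pmod{60m},
\]
and both $c_{LS}$ and Dyson's rank are supercranks for $p(n,6)$ modulo $m$.
\end{theorem}

Here is the idea behind the last three theorems. The zeros \eqref{zeros} produce congruences modulo every $m$, and a generic linear statistic witnesses them when $m$ has no small prime factor. If a wave takes the same value twice, then two residue classes share a constituent. This gives further congruences, and each of them imposes an equation on the statistic. Usually these equations are inconsistent. For $d=6$, the constituents have no rational roots beyond \eqref{zeros}, and their irrational roots can all be avoided by a suitable choice of prime.

\section{Folding the Partition Triangle}

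\begin{proof}[Proof of Theorem~\ref{main} for $d=3$]
Put $w=n-3h$ and $\delta=\lambda_2-\lambda_3$. For $1\le j\le2h$, the row $\lambda_3=j$ of $P(n,3)$ consists of the points $\delta=0,\dots,\rho_j-1$, where
\[
\rho_j=\lfloor (n-3j)/2\rfloor+1\ge0.
\]
There is one further partition, $(n/3,n/3,n/3)$, when $n=6h+3$, and there is none otherwise.

Fix $0\le i<h$. The integers $n-3(h+1+i)$ and $n-3(h-i)$ have the odd sum $2w-3$, so $\rho_{h+1+i}+\rho_{h-i}=w$. On row $h+1+i$ we have $c_3=iw+\delta$, and on row $h-i$ we have $c_3=(i+1)w-1-\delta$. These two rows therefore fill $\{iw,\dots,(i+1)w-1\}$ from opposite ends, without gap or overlap. The further partition, if present, has $c_3=hw$. This proves that $c_3$ is a bijection. Increasing $c_3$ means taking one step along a row or jumping to an end of a specified row, and these moves are piecewise affine.
\end{proof}

Geometrically, a half turn of the tip of the triangle produces an $h\times w$ rectangle, with one point left over when $n\equiv3\pmod6$. The congruences left open in \cite[Section 8]{BEK} are exactly those with this extra point. Their witness has a short form.

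\begin{corollary}
Let $n\equiv3\pmod6$ and $m\mid p(n,3)$. Then $\pm(n\lambda_3-\lambda_1+\lambda_2)$, with the plus sign exactly when $\lambda_3>n/6$, is a crank modulo $m$ for $P(n,3)$.
\end{corollary}

\begin{proof}
Here $2s+1=n\lambda_3-\lambda_1+\lambda_2-2p(n,3)$. So the statistic is congruent to $2c_3+1$ modulo $m$, and $m$ is odd.
\end{proof}

For example, the partitions $711$, $621$, $531$, $441$, $522$, $432$, $333$ of $9$ receive the values $4,2,0,5,1,3,6$ modulo $7$.

\begin{proposition}\label{onepiece}
Let $n=6k+3$ and $m\mid p(n,3)$. Then no linear statistic is a crank modulo $m$ for $P(n,3)$, even if its coefficients may depend on $n$.
\end{proposition}

\begin{proof}
We may assume that $m$ is prime. Write $p=p(n,3)$. Since $p$ is prime to $6$, we have $m\ge5$. The rows have lengths $1,2,4,5,7,\dots,3k+1$, starting from the row $\lambda_3=2k+1$. Summing over them gives
\[
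\sum\delta=kp,\qquad \sum\lambda_3=\frac{(4k+5)p+2k+1}{6},\qquad \sum\delta^2=\frac{(p-1)(3p+1)}6-kp .
\]
Up to a constant, a linear statistic on $P(n,3)$ is $c=\alpha\lambda_3+\beta\delta$. If it is a crank, then $\sum c\equiv\sum c^2\equiv0\pmod m$. The first congruence gives $\alpha(2k+1)\equiv0$. Since $3(2k+1)^2=4p-1$, this forces $\alpha\equiv0$. The second congruence then gives $\beta^2\equiv0$. So $c$ is constant modulo $m$, a contradiction.
\end{proof}

\section{Rearranging Partitions into Cuboids}

Write $[k]=\{0,\dots,k-1\}$, and let $\Delta_e(k)$ be the set of $e$-element subsets of $[k]$, viewed as increasing vectors. A \emph{cuboid} is a product $[s_1]\times\dots\times[s_e]$, possibly empty. A \emph{dissection} is a family of bijections which, together with their inverses, are piecewise affine jointly in the point and in the parameter $k$ or $n$. Compositions of dissections are dissections. The following rotation argument is a relative of the classical cycle lemma.

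\begin{lemma}\label{cuboid}
The family $\Delta_e(k)$ has a dissection onto a disjoint union of at most $e!$ cuboids whose sides are piecewise affine functions of $k$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Suppose first that $k$ is a positive multiple of $e$, and place $[k]$ on a circle. Starting from any element of $S\in\Delta_e(k)$, the successive gaps of $S$ form a composition of $k$ into $e$ positive parts. Let $g$ be the lexicographically least of these compositions, and let $t$ be its number of distinct rotations. Let $x$ be the least element of $S$ that yields $g$.

The elements that yield $g$ are spaced $g_1+\dots+g_t=tk/e$ apart. Hence $S\mapsto(g,x)$ is a bijection onto the pairs in which $g$ is least among its rotations and $0\le x<tk/e$. Write $x=ik/e+y$ with $0\le i<t$ and $y\in[k/e]$, and send
\[
S\longmapsto(y,\ g\text{ rotated by }i\text{ places}).
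\]
Every composition is obtained from exactly one pair $(g,i)$, and partial sums identify the compositions with $\Delta_{e-1}(k-1)$. We thus have a bijection
\[
\Delta_e(k)\longrightarrow[k/e]\times\Delta_{e-1}(k-1).
\]
In both directions, a number of linear comparisons bounded in terms of $e$ selects one of finitely many affine formulas. So this is a dissection.

For general $k$, put $k'=e\lfloor k/e\rfloor$. The subsets contained in $[k']$ form $\Delta_e(k')$. For each $j$ with $k'\le j<k$, those with largest element $j$ form a copy of $\Delta_{e-1}(j)$. This gives at most $e$ sets, and by induction each is dissected into at most $(e-1)!$ cuboids.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the box decomposition of \cite{BEK}, in $d$ dimensions. Write $\nu_j=(L/j)\tau_j+\mu_j$ with $0\le\mu_j<L/j$. For fixed $\mu$, the vector $\tau$ ranges over the nonnegative integer vectors with sum
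\[
k=\Bigl(n-d-\sum j\mu_j\Bigr)\Big/L,
\]
provided that this is a nonnegative integer. The coordinates $\tau_1+\dots+\tau_i+i-1$, for $i<d$, identify these vectors with $\Delta_{d-1}(k+d-1)$. For each $n$, at most $L^{d-1}/d!$ remainders $\mu$ occur. Lemma~\ref{cuboid} therefore dissects $P(n,d)$ into at most $L^{d-1}/d$ cuboids $R_1,R_2,\dots$, which we list in a fixed order.

If $\lambda$ is sent to $(y_1,\dots,y_{d-1})\in R_i=[s_1]\times\dots\times[s_{d-1}]$, define
\[
c_d(\lambda)=\sum_{i'<i}\#R_{i'}+y_1+s_1y_2+s_1s_2y_3+\dots+s_1\cdots s_{d-2}\,y_{d-1}.
\]
By uniqueness of mixed radix expansions, this is a bijection onto $[p(n,d)]$. On each of finitely many cells, the $y_j$ are affine in $\lambda$ and the sides of all the cuboids are affine in $n$. Hence $c_d$ is piecewise linear.

To increase $c_d$ by one, increase the first $y_j$ that is less than $s_j-1$ and reset the earlier coordinates to zero. If there is no such $y_j$, move to the origin of the next nonempty cuboid in cyclic order. This rule is piecewise affine. When $m\mid p(n,d)$, it carries each class modulo $m$ bijectively onto the next.
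\end{proof}

\section{Necessary Conditions for Linear Supercranks}

Let $c=\sum a_i\lambda_i$ and $b_j=a_1+\dots+a_j$, so that $c=b_d+\sum b_j\nu_j$. Adding $tn$ to $c$ replaces $b_j$ by $b_j+tj$ and does not affect whether $c$ is a crank. Call $z$ \emph{admissible} if $z^m=1$ and $z\ne1$, and define $f_z$ by
\[
\sum_{N\ge0}f_z(N)q^N=\prod_{j=1}^d\frac1{1-z^{b_j}q^j}.
\]
Then $c$ is a crank for $P(N+d,d)$ if and only if $f_z(N)=0$ for all admissible $z$. Like $a$, the quasipolynomial $f_z$ extends to $\Z$, obeys a recurrence of order $D$, and satisfies \eqref{zeros}.

We call $c$ \emph{separated} if the $d$ factors $1-z^{b_j}q^j$ are pairwise coprime for every admissible $z$. In that case $f_z=\sum_jf_{z,j}$, where
\begin{equation}\label{partial}
f_{z,j}(N)=\frac1j\sum_{z^{b_j}\rho^j=1}\rho^{-N}\prod_{i\ne j}\frac1{1-z^{b_i}\rho^i},
\qquad f_{z,j}(N+j)=z^{b_j}f_{z,j}(N).
\end{equation}
Thus $f_z$ has period $L\operatorname{ord}(z)$, and
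\begin{equation}\label{interval}
\text{a separated statistic is a crank whenever }N\equiv-1,\dots,1-D\pmod{Lm}.
\end{equation}
These are progressions of the kind treated in \cite{Kron,EKL}, and we claim no novelty for \eqref{interval}. We also need a converse.

\begin{lemma}\label{sep}
A linear supercrank modulo $m$ is separated. If $d\ge5$, then every prime factor of $m$ is at least $d-1$.
\end{lemma}

\begin{proof}
Let $\Pi\ge D$ be a period both of $a$ modulo $m$ and of the quasipolynomial $f_z$. For $0<i<D$ we have $m\mid a(\Pi-i)$, so $f_z(\Pi-i)=0$. Hence $f_z(N+\Pi)$ and $f_z(\Pi)f_z(N)$ agree at $D$ consecutive integers, and by the recurrence they agree everywhere. Since $f_z(t\Pi)=f_z(\Pi)^t$ is a polynomial in $t$, we get $f_z(\Pi)=1$. So $f_z$ is periodic, and its generating function has only simple poles.

Now let $z$ have prime order $m_0\mid m$. For each $j$ prime to $m_0$, the $j$th factor vanishes at an $m_0$th root of unity. So at most $m_0$ integers $j\le d$ are prime to $m_0$. For $d\ge5$, this forces $m_0\ge d-1$.
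\end{proof}

For the rest of this section, $c$ is a linear supercrank, $\ell$ is an odd prime with $d/2<\ell\le d$, and $z$ is admissible of order prime to $\ell$. Let $y$ be the power of $z$ with $y^\ell=z^{b_\ell}$, and put
\[
z_j=z^{b_j}y^{-j},\qquad G(\xi)=\prod_{j\ne\ell}\frac1{1-z_j\xi^j},\qquad g(N)=\frac1\ell\sum_{\xi^\ell=1}\xi^{-N}G(\xi).
\]
By separation, $z_j\ne1$ for $j\ne\ell$. By \eqref{partial}, $f_{z,\ell}(N)=y^Ng(N)$.

\begin{lemma}\label{coincide}
Suppose that $\ell\nmid m$ or $\ell=d$. If $W_\ell(r)=W_\ell(r')$, then $g(r)=g(r')$.
\end{lemma}

\begin{proof}
We may assume that $r\not\equiv r'\pmod\ell$. Choose $x\equiv r\pmod\ell$ with $1-D\le x\le-1$, so that $Q_x(x)=0$. Let $m'$ be the largest divisor of $m$ prime to $\ell$. Let $M$ be the product of $m'L/\ell$ and the part prime to $\ell$ of a common denominator of $Q_x$. Take $N\ge0$ with
\[
N\equiv x\pmod M,\qquad N\equiv r'\pmod\ell .
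\]
Since $W_\ell(N)=W_\ell(x)$, we have $Q_N=Q_x$. So the integer $a(N)=Q_x(N)-Q_x(x)$ is divisible by $m'$.

If $\ell\mid m$, then $\ell=d$, and we choose $N$ more carefully. Here $W_\ell(N)=\ell^{-2}\sum_{\xi\ne1}\xi^{-N}$ takes one value on the multiples of $\ell$ and another value elsewhere. Thus $\ell\nmid rr'$. Moreover, $Q_x$ agrees with $a$ at integers $x_1,\dots,x_{\ell-1}$ with $x_i\equiv i\pmod\ell$. By Lagrange interpolation,
\[
Q_x(X)-\frac{(X-x_1)\cdots(X-x_{\ell-1})}{\ell!\,(\ell-1)!}
\]
has $\ell$-integral coefficients. So every nonzero residue is a simple root of $\ell Q_x$ modulo $\ell$. By Hensel's lemma, $Q_x$ has a root in $\Z_\ell$ congruent to $r'$, and we take $N$ sufficiently close to it.

In either case $m\mid a(N)$, so $f_z(N)=0=f_z(x)$. For $j\ne\ell$, the function $f_{z,j}$ has period $M$. Hence $f_{z,\ell}(N)=f_{z,\ell}(x)$. Since $y^N=y^x$, we get $g(r')=g(r)$.
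\end{proof}

\begin{corollary}\label{reflect}
If $d$ is odd, then $\prod_{j\ne\ell}(1-z_j\xi^j)=\prod_{j\ne\ell}(\xi^j-z_j)$ whenever $\xi^\ell=1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{sep}, $\ell\mid m$ implies $\ell=d$. Replacing $\xi$ by $\xi^{-1}$ in \eqref{wave} gives $W_\ell(-D-N)=(-1)^{d-1}W_\ell(N)$. So Lemma~\ref{coincide} gives $g(N)=g(-D-N)$ for all $N$. By Fourier inversion, $G(\xi)=\xi^{-D}G(\xi^{-1})$, which is the claim.
\end{proof}

\section{Linear Supercranks for an Odd Number of Parts}

\subsection{Three parts}

\begin{proof}[Proof of Theorem~\ref{odd} for $d=3$]
After adding a multiple of $n$, we have $c=\alpha\lambda_1+\beta\lambda_3$ and $(b_1,b_2,b_3)=(\alpha,\alpha,\alpha+\beta)$. Let $m'$ be the largest divisor of $m$ prime to $3$. If $c$ is a supercrank, then $\gcd(\alpha,\beta,m)=1$. Also, for $z$ of order $m'>1$, Corollary~\ref{reflect} with $\ell=3$ reduces to $z_1=z_2$, that is, to $y=1$. Hence
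\begin{equation}\label{LS}
\alpha+\beta\equiv0\pmod{m'},\qquad\gcd(\alpha,m')=1 .
\end{equation}

\noindent\textbf{Case 1: $3\nmid m$.} By \eqref{LS}, we need only consider $c=c_{LS}$, which is separated. Evaluating \eqref{partial} gives
\[
(1-z)(1-z^3)f_z(n-3)=z^{n+1}-X+Y.
\]
Here $X=z^{(n+1)/2}+z^{(n+3)/2}$ for odd $n$, and $X=z^{n/2}+z^{n/2+2}$ for even $n$. Also $Y=1-z+z^2$ if $3\mid n$, and $Y=z$ otherwise. The right side factors as follows.
\[
\begin{array}{c|c|c}
n\bmod6&3p(n,3)&z^{n+1}-X+Y\\ \hline
\pm1&\frac{n-1}2\cdot\frac{n+1}2&z(1-z^{(n-1)/2})(1-z^{(n+1)/2})\\[2pt]
\pm2&(\frac n2-1)(\frac n2+1)&z(1-z^{n/2-1})(1-z^{n/2+1})\\[2pt]
0&(\frac n2)^2&(1-z^{n/2})(1-z+z^2-z^{n/2+1})
\end{array}
\]
Since $12p(n,3)=n^2+3$ for $n\equiv3\pmod6$, the primes dividing some such $p(n,3)$ are exactly those congruent to $1$ modulo $3$. Proposition~\ref{onepiece} excludes these primes. For the other primes, the table shows that $c_{LS}$ is a supercrank, which recovers the theorem of \cite{BEK}.

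The table also settles $m=4$. In the first two rows, if $4\mid p(n,3)$, then $4$ divides one of the two exponents. In the last row, $n/2$ is even. If then $z^{n/2}\ne1$, we have $z=\pm i$ and $z^{n/2}=-1$, so the second factor vanishes.

Now let $z$ have order $m$. Suppose that $m=m_1m_2$ with coprime $m_1,m_2>1$. Take $n\equiv1\pmod{6m_1}$ and $n\equiv-1\pmod{2m_2}$. Then $m\mid p(n,3)$, but neither factor in the first row vanishes. Suppose instead that $m$ is a higher power of a prime $m_0$, and take $n=6m/m_0$. Then $m\mid p(n,3)$ and $z^{n/2}\ne1$. A crank therefore requires $|1-z+z^2|=|z+\bar z-1|=1$, which forces $m=4$.

\medskip
\noindent\textbf{Case 2: $3\mid m$.} Let $c$ be separated. Then $3\nmid\alpha+\beta$, as otherwise the first factor divides the third when $z$ has order $3$. Clear $\rho$ from the denominators in \eqref{partial} by multiplying by the conjugate factors. For $2\mid N$, this shows that $f_{z,2}(N)$ is a nonzero multiple of $1+z^\beta$. For $3\mid N$, it shows that $f_{z,3}(N)$ is a nonzero multiple of $1+z^{\alpha-\beta}+z^{2(\alpha-\beta)}$. Also, $f_z(-3)=0$ and \eqref{partial} give
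\begin{equation}\label{twom}
f_z(2mt-3)=\bigl(z^{2mt(\alpha+\beta)/3}-1\bigr)f_{z,3}(-3).
\end{equation}

Suppose that $c$ is a supercrank. Since $m\mid p(2m,3)$, taking $t=1$ and $z$ of order $m$ gives
\[
\alpha-\beta\equiv\pm m/3\pmod m.
\]
Together with \eqref{LS}, this forces $m'\le2$. If $27\mid m$, take $n=2m/3$, so that $m$ divides $p(n,3)=m^2/27$. Then $c\equiv\alpha(n-\lambda_2)\pmod{m/3}$ with $0<\lambda_2<m/3$, so $c$ misses a residue class. If $m=18$, use $p(55,3)=252$. For $z$ of order $18$ we have $f_z(52)=-2f_{z,2}(-2)$, because $\alpha$ is odd. Hence $9\mid\beta$, and then $3\mid\alpha$, a contradiction. This leaves $m\in\{3,6,9\}$.

Conversely, let $(\alpha,\beta)=(1,3)$ for $m=3,6$, and $(\alpha,\beta)=(1,-2)$ for $m=9$. Then $c$ is separated, since $3-b_3$ and $3-2b_3$ are prime to $m$. By \eqref{p3}, $m\mid p(n,3)$ only in the following three situations.
\begin{itemize}
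\item $n\equiv0,\pm1,\pm2\pmod{6m}$. This is covered by \eqref{interval}.
\item $2m\mid n$. Here \eqref{twom} vanishes, because either $z^{m/3}=1$ or $z^{\alpha-\beta}=z^{\pm m/3}$ is a primitive cube root of unity.
\item $m=6$ and $n=18t\pm1$. Here $f_z(n-3)=(z^{9t}-1)f_{z,2}(-3\pm1)$. This vanishes, because either $z^3=1$ or $z^\beta=-1$.\qedhere
\end{itemize}
\end{proof}

\subsection{Five or more parts}

We use Franz's independence lemma \cite{Franz}. Let $k\ge2$, and let $h_u$ be integers indexed by $u\in(\Z/k)^\times$, with $h_u=h_{-u}$ and $\sum h_u=0$. The lemma states that if $\prod_u(\zeta^u-1)^{h_u}=1$ for every $k$th root of unity $\zeta\ne1$, then every $h_u$ is zero.

\begin{proof}[Proof of Theorem~\ref{odd} for $d\ge5$]
Suppose that $c$ is a linear supercrank, and let $m_0$ be a prime factor of $m$. By Lemma~\ref{sep}, $m_0\ge d$. Let $\ell\ne m_0$ be a prime in $(d/2,d]$. For $z$ of order $m_0$ we have $z_j=z^{e_j}$, where $e_j=b_j-jb_\ell/\ell\in\Z/m_0$ is nonzero for $j\ne\ell$. Taking absolute values in Corollary~\ref{reflect} gives
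\[
\prod_{j\ne\ell}|1-\xi^jz^{e_j}|^2=\prod_{j\ne\ell}|1-\xi^jz^{-e_j}|^2 .
\]
This also holds for $z=1$ and $\xi\neq1$. Apply Franz's lemma with $\Z/k=\Z/\ell\times\Z/m_0$. It shows that the multisets $\{\pm(j,e_j)\}$ and $\{\pm(j,-e_j)\}$ coincide. So for every $t\not\equiv0\pmod\ell$, the multiset
\[
E_t=\{e_j: j\equiv t\bmod\ell\}\cup\{-e_j: j\equiv-t\bmod\ell\}
\]
is invariant under negation. In particular, it has even size.

If $d\ge7$, Bertrand's postulate provides a prime $\ell$ with $(d+1)/2<\ell<d$. Then $E_1=\{e_1,-e_{\ell-1},e_{\ell+1}\}$ has size three, a contradiction.

Let $d=5$, and suppose that we can choose $m_0\ge7$. Work modulo $m_0$, and normalize so that $b_5=0$. With $\ell=5$, the sets $E_1$ and $E_2$ give $b_1=b_4=b\ne0$ and $b_2=b_3$. Write $b_3=3t$. With $\ell=3$, we get $E_1=\{b-t,\,b-4t,\,-t,\,5t\}$. Its sum must vanish, so $t=2b$ and $E_1=\{-b,-7b,-2b,10b\}$. This contains $-b$ but not $b$, a contradiction.

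Finally, let $d=5$ and let $m$ be a power of $5$. As in the proof of Lemma~\ref{coincide}, $4$ is a simple root of $5Q_4$ modulo $5$. Since $5Q_4(4)=25$, it lifts to a root in $\Z_5$ congruent to $4$ modulo $25$. Hence $m\mid a(N)$ for some positive $N\equiv4\pmod{300}$. For $z$ of order $5$, the function $f_z$ has period $300$, so $f_z(4)=0$.

Normalize so that $b_3\equiv0\pmod5$. By separation, $b_1$, $b_2$, and $b_4$ are then nonzero modulo $5$. The equation $f_z(4)=0$ says that
\[
4b_1,\quad 2b_1+b_2,\quad 2b_2,\quad b_1,\quad b_4
\]
are distinct modulo $5$. Only the second can be zero. But then $2b_2\equiv b_1$, a contradiction.
\end{proof}

\section{Linear Supercranks for Many Parts}

\begin{proof}[Proof of Theorem~\ref{large}]
Selberg \cite{Selberg} proved that for fixed $\theta>19/77$, the interval $(x,x+x^\theta]$ contains asymptotically $x^\theta/\log x$ primes for almost all $x$. This gives the statement about density.

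Now let $\ell_1,\ell_2,\ell_3$ be primes in the given interval. Then $d>144$. Suppose that $c$ is a linear supercrank modulo $m$, where $m$ is large in terms of $d$. By Lemma~\ref{sep}, no $\ell_i$ divides $m$. Apply Dirichlet's approximation theorem to the residues $b_j/(\ell_1\ell_2\ell_3)$ modulo $m$. It gives $0<u<m$ and integers
\[
B_j\equiv ub_j\pmod m,\qquad \ell_1\ell_2\ell_3\mid B_j,\qquad B_j=O_d(m^{1-1/d}).
\]
Put $\zeta=e^{2\pi i/m}$ and $z=\zeta^u$, and fix $\ell\in\{\ell_1,\ell_2,\ell_3\}$. Then $z_j=\zeta^{e_j}$, where $e_j=B_j-jB_\ell/\ell$ is a nonzero integer for $j\ne\ell$.

Replace $\zeta$ by a variable $t$ in $G$ and $g$. This gives $G(\xi,t)=\prod_{j\ne\ell}(1-t^{e_j}\xi^j)^{-1}$ and rational functions $g(N,t)\in\Q(t)$ of degree $O_d(m^{1-1/d})$, regular at $\zeta$. The degree $\varphi(m)$ of $\zeta$ is of larger order. So every equality $g(r)=g(r')$ holds identically in $t$.

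Put $k=2\ell-1-d$ and $F=k(k+1)/2<d/8$. Since $\prod_{j<2\ell,\,j\ne\ell}(1-\xi^j)=\ell^2$, formula \eqref{wave} becomes
\[
W_\ell(N)=\ell^{-3}\sum_{\xi\ne1}\xi^{-N}\prod_{i=1}^k(1-\xi^{-i}).
\]
This is constant on the residues other than $0,-1,\dots,-F$. By Lemma~\ref{coincide}, so is $g(N,t)$. Fourier inversion then gives $\gamma_i\in\Q(t)$ with
\begin{equation}\label{short}
G(\xi,t)=\sum_{i=0}^F\gamma_i(t)\,\xi^{-i}\qquad(\xi^\ell=1,\ \xi\ne1).
\end{equation}

Let $E=\max_{j\ne\ell}|e_j|$ and $J_\ell=\{j:|e_j|=E\}$, and let $t_0$ be a root of unity of order $\ell E$. For $j\in J_\ell$, the number $t_0^{e_j}$ has order $\ell$. So $G(\xi,t)$ has a pole at $t_0$ for some $\xi\ne1$, and hence so does some $\gamma_i$. The leading polar coefficient on the right of \eqref{short} is a nonzero polynomial in $\xi^{-1}$ of degree at most $F$. Thus $G(\xi,t)$ has a pole at $t_0$ for at least $\ell-1-F$ values of $\xi$. Each such value satisfies $t_0^{e_j}\xi^j=1$ for some $j\ne\ell$. This equation forces $E\mid e_j$, and it determines $\xi$ from $j$. Therefore
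\[
\#J_\ell\ge\ell-1-F>3d/8-1 .
\]

The points $(j,B_j)$ with $j\in J_\ell$ lie on two parallel lines of slope $B_\ell/\ell$. The three slopes are distinct, because $e_j\ne0$ for $j\ne\ell$. So any two of the sets $J_{\ell_i}$ share at most four elements. Hence $d>3(3d/8-1)-12$, that is, $d<120$. This is a contradiction.
\end{proof}

\section{Dyson's Rank is a Supercrank for Six Parts}

Let $d=6$, so that $L=60$ and $D=21$, and put $v=2N+21$. Adding the six waves gives $8294400\,Q_r(N)=\Phi_r(v)$, where
\begin{align*}
\Phi_r(v)&=3v^5-910v^3+2700\epsilon v^2+\kappa v+C,\\
C&=-144900\epsilon+51200w_3+259200w_4+331776w_5+230400w_6 .
\end{align*}
Here $\epsilon=(-1)^r$, while $\kappa=97155$ if $3\mid r$ and $\kappa=20355$ otherwise. The $w_k$ are periodic in $r$, with values starting at $r=0$ given by
\[
w_3=(0,1,-1),\quad w_4=(1,1,-1,-1),\quad w_5=(2,1,0,-1,-2),\quad w_6=(2,1,-1,-2,-1,1).
\]
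This expression obeys the recurrence for $a$, so it can be confirmed from the $21$ values \eqref{zeros}. Note that $\Phi_{-21-r}(-v)=-\Phi_r(v)$.

\begin{lemma}\label{rational}
If $\Phi_r$ has a rational root $v$, then $v=2x+21$ for an integer $x\equiv r\pmod{60}$ with $-20\le x\le-1$.
\end{lemma}

\begin{proof}
A rational root lies in $\frac13\Z$. It is an integer, since otherwise $3v^5$ has smaller $3$-adic valuation than every other term. For $|v|\ge20$ we have
\[
3|v|^5-910|v|^3-2700v^2+20355|v|\ge1647100>1579652\ge|C|,
\]
so $|v|<20$. If $v$ is even, then reduction modulo $4$ gives $4\mid v$, and reduction modulo $64$ gives $3v\equiv4\epsilon$. Then $v\equiv-20\epsilon\pmod{64}$, which is impossible.

So $v=2x+21$ with $-20\le x\le-1$, and $\Phi_x(v)=0$ by \eqref{zeros}. Reducing $\Phi_r(v)-\Phi_x(v)=0$ modulo $3$ and $5$ gives $r\equiv x\pmod{15}$. Reducing it modulo $128$ gives
\[
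900\bigl((-1)^r-(-1)^x\bigr)(3v^2-161)\equiv0.
\]
Since $3v^2-161\equiv2\pmod8$, this forces $r\equiv x\pmod2$. Only the term $w_4$ now remains, and it gives $r\equiv x\pmod4$.
\end{proof}

Removing these roots leaves twenty quartics $R_x=\Phi_x/(v-2x-21)\in\Z[v]$, for $-20\le x\le-1$, and forty quintics $\Phi_r$, for $0\le r<40$. We call an index \emph{special} if it is congruent to $1$ or $3$ modulo $5$, and \emph{ordinary} otherwise. The symmetry $r\mapsto-21-r$ exchanges the two special classes.

\begin{lemma}\label{galois}
Each of the forty quintics has Galois group $S_5$. Over $\Q_5$, each ordinary quartic is irreducible and totally ramified, while each special quartic has an irreducible totally ramified cubic factor. The special quartics have Galois group $A_4$ or $S_4$ over $\Q$.
\end{lemma}

\begin{proof}
Put $v_0=2r+21$ and $\Phi_r(v_0+t)=\sum k_it^i$. Then $k_5=3$, and $8294400=2^{12}3^45^2$ divides $\Phi_r(v_0+120j)$ for all $j\in\Z$.

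At the prime $5$, we have $25\mid k_0$ and $5\mid k_1,\dots,k_4$, with
\[
k_1/5\equiv3v_0^4-v_0^2+1,\qquad k_2/5\equiv v_0^3-v_0\pmod5 .
\]
For ordinary $r$ we have $v_0\equiv0,\pm1$, so $25\nmid k_1$. The Newton polygon then gives four roots $t$ of valuation $1/4$. For special $r$ we have $v_0\equiv\pm2$, so $25\mid k_1$ and $25\nmid k_2$. This gives exactly three roots of valuation $1/3$. The statements over $\Q_5$ follow.

Up to symmetry, the special quartics have $v_0=-13,-3,7,17$. The corresponding values of $k_1$ are $57600$, $57600$, $-115200$, $576000$. As these are nonzero, Lemma~\ref{rational} shows that the special quartics have no rational root. Having an irreducible cubic factor over $\Q_5$, they are irreducible over $\Q$, with Galois group $A_4$ or $S_4$.

The ordinary quintics are irreducible, since they have no rational root and have an irreducible quartic factor over $\Q_5$. Up to symmetry there are eight special quintics. The table lists the irreducible factors of $\Phi_r/3$ modulo a prime.
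\[
\begin{array}{r|r|l}
r&\text{prime}&\text{factorization}\\ \hline
3&17&(v-4)(v^4+4v^3-4v^2+2v+8)\\
8&7&v^5+4v^2+2v+1\\
13&7&v^5-4v^2+2v-1\\
18&17&v^5-3v^3-v^2+6\\
23&7&v^5-4v^2+2v-5\\
28&19&(v-1)(v^4+v^3+8v^2+15v+17)\\
33&11&v(v^4+v^2+2v+1)\\
38&7&(v-4)(v^4+4v^3+2v^2+5v+1)
\end{array}
\]
So none of them has a quadratic factor over $\Q$, and they too are irreducible.

At the prime $3$, the coefficient $k_3$ is a unit, $3$ divides $k_2$ and $k_4$, and $81\mid k_0$. From $27\mid\Phi_r(v_0+120)$ we get $9\mid k_1$. Hence $\Phi_r(v_0+3s)/27$ lies in $\Z[s]$. Modulo $3$ it is a cubic that vanishes at $s=0,40,80$. By Hensel's lemma, $\Phi_r$ has three roots in $\Z_3$. By the Newton polygon, the other two have valuation $-1/2$. So the Galois group contains a transposition, and a transitive subgroup of $S_5$ with a transposition is $S_5$.
\end{proof}

\begin{lemma}\label{derange}
Some element of $\operatorname{Gal}(\overline\Q/\Q)$ fixes no root of any of these sixty polynomials.
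\end{lemma}

\begin{proof}
Let $K$ be the splitting field of the quartics. Its Galois group is solvable and has order prime to $5$. So an inertia group at $5$ is cyclic, say with generator $\sigma$. By Lemma~\ref{galois}, $\sigma$ acts as a $4$-cycle on each ordinary quartic and as a $3$-cycle on each special one.

Let $H$ be the normal closure of $\sigma^4$. It acts trivially on the ordinary quartics and as $A_4$ on each special one. Its commutator subgroup $H'$ therefore acts on each special quartic as the Klein four-group. By the symmetry, these actions have at most four different kernels, each of index $4$ in $H'$. Four subgroups of index $4$ cannot cover a finite group, since they share the identity. So some $\tau\in H'$ acts as a double transposition on every special quartic. Then $\sigma^3\tau$ fixes no root of any quartic.

Let $K_1,\dots,K_t$ be the distinct splitting fields of the quintics, and let $\Gamma=\operatorname{Gal}(KK_1\cdots K_t/\Q)$. The last term $\Gamma_\infty$ of the derived series of $\Gamma$ acts trivially on $K$, and is a subgroup of $A_5^t$ that projects onto each factor. By Goursat's lemma and the simplicity of $A_5$, it is all of $A_5^t$ unless two projections have the same kernel. In that event, the subgroups of $\Gamma$ fixing the two fields would both be the centralizer of the common quotient $A_5$, so the fields would coincide. Hence $\Gamma_\infty=A_5^t$.

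Lift $\sigma^3\tau$ to $\Gamma$. Multiplying by an element of $\Gamma_\infty$, we can give it order $5$ or $6$ on each $K_i$, according to its sign there. Elements of $S_5$ of these orders have no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
Let $\mathcal S$ be the set of primes greater than $5$ modulo which none of the sixty polynomials has a root. By Lemma~\ref{derange} and the Chebotarev density theorem, $\mathcal S$ has positive density.

Suppose that all prime factors of $m$ lie in $\mathcal S$. Then $m\mid a(N)$ if and only if $m\mid\Phi_N(2N+21)$. This requires $N\equiv x\pmod{60}$ for some $x$ with $-20\le x\le-1$. In that case
\[
\Phi_N(2N+21)=2(N-x)\,R_x(2N+21),
\]
and the last factor is prime to $m$. So $m\mid a(N)$ if and only if $N\equiv-1,\dots,-20\pmod{60m}$. Since $n=N+6$, this is the stated criterion.

By \eqref{interval}, every separated statistic is therefore a supercrank. A common root of the $i$th and $j$th factors forces $z^{jb_i-ib_j}=1$. So it suffices that $jb_i-ib_j$ be prime to $m$ for all $i\ne j$. The rank is $\lambda_1-6$, and $\lambda_1$ has $b=(1,1,1,1,1,1)$. The statistic $c_{LS}$ has $b=(1,1,1,1,1,0)$. In both cases $0<|jb_i-ib_j|\le6$, as required.
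\end{proof}

\section{Conclusion}

Every divisibility of every $p(n,d)$ has a piecewise linear witness with explicit cycles, and the witness does not depend on the modulus. For three parts, two pieces suffice for all moduli, and Theorem~\ref{odd} lists the moduli for which a linear statistic suffices.

We have not completed the classification of linear supercranks for even $d$. In particular, $d=4$ is not covered, and Theorem~\ref{large} leaves finitely many moduli undecided for each $d$ to which it applies. Cram\'er's conjecture on prime gaps would make its hypothesis true for all large $d$. The statistic $\lambda_2$ handles $d=2$, and we ask whether $2$, $3$, and $6$ are the only values of $d\ge2$ that admit linear supercranks for infinitely many moduli. It would also be interesting to find the least prime in $\mathcal S$, and to give natural cycles for the rank in Theorem~\ref{six}, where our proof establishes only that the classes have equal size.

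\end{document}
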